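\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{note}{Note}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\xu}{{\underline x}}
\newcommand{\yu}{{\underline y}}

\begin{document}

\title[Three Models over an Arbitrary Base]{Three Models for Categories Enriched in an Arbitrary Monoidal Model Category}
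\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner proved that simplicial categories, Segal categories, and complete Segal spaces have equivalent homotopy theories. Each of these structures has an analogue in which spaces are replaced by the objects of a monoidal model category $\V$. We show that the three resulting homotopy theories are equivalent for every $\V$. We do not assume that $\V$ is cartesian, symmetric, cofibrantly generated, or proper, that its unit is cofibrant, or that it satisfies the monoid axiom. In particular, Segal dg-categories can be rigidified to dg-categories. The theorem cannot be strengthened to one about Quillen equivalences: we give a $\V$ with eight objects for which the Dwyer--Kan equivalences of $\V$-categories are not the weak equivalences of any model structure.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy theory can be described as a category enriched in spaces, and there is a choice to be made about how strictly its composition is defined. Bergner showed in \cite{be} that this choice does not matter, by connecting simplicial categories, Segal categories, and complete Segal spaces with Quillen equivalences. It is natural to ask which properties of spaces are responsible for this fact.

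All three notions make sense when simplicial sets are replaced by a monoidal model category $\V$. The first becomes that of a $\V$-category. The second was extended to non-cartesian products by Leinster \cite{lein} for one object and by Bacard \cite{bac1} in general. The role of the third is played by the complete enriched $\infty$-categories of Gepner and Haugseng \cite{gh}, which depend only on the monoidal $\infty$-category $\V_\infty$ underlying $\V$.

Comparisons are known under hypotheses on $\V$. Lurie \cite{good} and Simpson \cite{simp} compare strict and Segal categories for suitable combinatorial \emph{cartesian} model categories; see also Bergner and Rezk \cite{br}. The result closest to ours is that of Haugseng \cite{haug}, which builds on Lurie's theorem for monoids \cite[4.1.8.4]{ha}. He compares $\V$-categories with enriched $\infty$-categories when $\V$ is left proper and tractable (so combinatorial), has a cofibrant unit, and satisfies the monoid axiom. He includes Segal categories when $\V$ is cartesian. Related results for algebras over operads \cite{ps}, \cite{wy} use model or semi-model structures produced by the small object argument. Less is known about non-cartesian Segal categories. Bacard \cite{bac2} points out that they lack a good homotopy theory even in the case of one object, and in \cite{bac3} he obtains a partial analogue of Bergner's theorem for the different notion of co-Segal category.

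In this paper we show that no hypotheses are needed. For \emph{every} monoidal model category $\V$, inverting the Dwyer--Kan equivalences gives equivalences of $\infty$-categories
\[ \Cat(\V)[\DK^{-1}] \;\simeq\; \Seg(\V)[\DK^{-1}] \;\simeq\; \Cat_\infty(\V_\infty) \]
(Theorem \ref{main}). This applies, for example, to chain complexes with the chain homotopy equivalences, a model category which need not be cofibrantly generated \cite{ch}. As far as we know, the first equivalence is new even for chain complexes over a field.

Our conclusion concerns homotopy theories rather than model structures, and in this generality it must. The category $\Cat(\V)$ often has a Dwyer--Kan model structure \cite{bm}, \cite{muro}, but we give a combinatorial symmetric monoidal $\V$ for which it has no model structure at all with these weak equivalences (Theorem \ref{example}). We do not address Bacard's question of whether, for well-behaved non-cartesian $\V$, there is a model structure whose fibrant objects are Segal categories.

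The proof rests on two constructions. The first replaces the small object argument. We resolve a monoid by a filtered monoid, built one weight at a time, so that each weight needs to be corrected only once. The second connects a Segal category to a strict one by gluing the two along a bimodule. It never moves one tensor factor past another, so it requires neither a diagonal nor a symmetry.

\subsection{Organization of the Paper}
Section 2 contains background material. In section 3 we define the three models and state the main theorem, and in section 4 we construct the resolutions. For a fixed set of objects, we compare $\V$-categories with enriched $\infty$-categories in section 5 and with Segal categories in section 6. We let the objects vary in section 7 and give the counterexample in section 8. Two technical lemmas are proved in section 9.

\section{Background on Monoidal Model Categories and Localizations}

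\subsection{Monoidal Model Categories}
Throughout, $\V$ is a monoidal model category in the sense of Hovey \cite[4.2.6]{hovey}. Thus it is bicomplete, has functorial factorizations, and has a biclosed product $\otimes$ with unit $I$. The pushout-product $i \square j$ of two cofibrations is a cofibration, acyclic if $i$ or $j$ is. If $q \colon Q \to I$ is the cofibrant replacement, then $q \otimes X$ and $X \otimes q$ are weak equivalences for cofibrant $X$.

All localizations are taken in the $\infty$-categorical sense, in a larger universe if necessary. We write $\gamma \colon \V \to \V_\infty$ for the localization at the weak equivalences. It inverts no other maps. The $\infty$-category $\V_\infty$ is cocomplete, and on cofibrant objects $\gamma$ preserves coproducts, pushouts along cofibrations, and colimits of sequences of cofibrations \cite[\S\S 7.5, 7.7]{cis}.

To allow a non-cofibrant unit, we use the semicofibrant objects of Lewis and Mandell \cite[\S 6]{lm}. They work in the symmetric case, so we prove what we need, without any claim of novelty. The following lemma is proved in section 9.

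\begin{lemma} \label{unit}
The maps $q \otimes X$ and $X \otimes q$ are weak equivalences for every object $X$ of $\V$.
\end{lemma}

\begin{definition}
A map $f$ is a \emph{semicofibration} if, for every cofibration $i$, the maps $f \square i$ and $i \square f$ are cofibrations which are acyclic if $i$ is. An object $X$ is \emph{semicofibrant} if $\emptyset \to X$ is a semicofibration.
\end{definition}

If $I$ is cofibrant, these are just the cofibrations and the cofibrant objects. By a \emph{countable composite} we mean the composite of a finite sequence of maps or of a sequence indexed by the natural numbers.

\begin{prop} \label{semi}
\begin{enumerate}
\item The semicofibrations include the cofibrations and the map $\emptyset \to I$. They are closed under pushout-products, pushouts, coproducts, and countable composites.
\item On semicofibrant objects, $\otimes$ preserves weak equivalences.
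\item On semicofibrant objects, $\gamma$ preserves coproducts, pushouts along semicofibrations, and colimits of sequences of semicofibrations.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the associativity of $\square$ and the closure properties of (acyclic) cofibrations. The functor $Q \otimes -$ preserves colimits, takes semicofibrations to cofibrations, and is naturally weakly equivalent to the identity by Lemma \ref{unit}. This proves (3).

For (2), let $X \to X'$ be a weak equivalence, with $X$, $X'$, and $Y$ semicofibrant. Then $Q \otimes X \to Q \otimes X'$ is a weak equivalence of cofibrant objects, so it is preserved by the left Quillen functor $- \otimes Y$. By Lemma \ref{unit}, $X \otimes Y \to X' \otimes Y$ is a weak equivalence. The other variable is treated in the same way.
\end{proof}

By (3), acyclic semicofibrations are stable under pushout among semicofibrant objects. The semicofibrant objects form a monoidal subcategory $\V_s$, whose localization is $\V_\infty$ by cofibrant replacement. By (2) and \cite[4.1.7.4]{ha}, $\V_\infty$ is a monoidal $\infty$-category and $\gamma \colon \V_s \to \V_\infty$ is a monoidal functor. The product of $\V_\infty$ preserves colimits in each variable, because derived left Quillen functors are left adjoints \cite[1.5.1]{hin}.

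\subsection{Recognizing Localizations}
We use three general results. A \emph{category of cofibrant objects} is a category with an initial object, cofibrations, and weak equivalences, subject to the following axioms. Both classes contain the isomorphisms and are closed under composition, and the weak equivalences have the two-out-of-three property. Every object is cofibrant. Pushouts of (acyclic) cofibrations exist and are (acyclic) cofibrations. Every map factors as a cofibration followed by a weak equivalence. The first result is the dual of Cisinski's approximation theorem.

\begin{theorem} \cite[\S 7.5, 7.6.15]{cis} \label{approx}
Let $\mathcal B$ be a category of cofibrant objects and $\mathcal D$ an $\infty$-category with finite colimits. Suppose that $\Phi \colon \mathcal B \to \mathcal D$ preserves the initial object and pushouts along cofibrations, and that
\begin{enumerate}
\item $\Phi f$ is an equivalence if and only if $f$ is a weak equivalence, and
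\item every map $\Phi A \to D$ factors as the image of a map $A \to A'$ followed by an equivalence $\Phi A' \to D$.
\end{enumerate}
Then $\Phi$ exhibits $\mathcal D$ as the localization of $\mathcal B$ at its weak equivalences.
\end{theorem}

\begin{theorem} \cite[2.1.4]{hin}, \cite[\S 4]{haug} \label{fiberwise}
Let $\E \to \mathcal B$ be a cartesian fibration. Let $W$ be a union of classes $W_b$ of maps in the fibers $\E_b$ which are preserved by the pullback functors. Then $\E[W^{-1}] \to \mathcal B$ is a cartesian fibration with fibers $\E_b[W_b^{-1}]$, and $\E \to \E[W^{-1}]$ preserves cartesian maps.
\end{theorem}

The third result follows from the fact that the Rezk nerve computes localizations \cite[3.8]{mg}. For ordinary categories it is the Key Lemma of \cite{hin}.

\begin{theorem} \label{key}
Let $\Lambda \colon \E \to \mathcal D$ be a functor of $\infty$-categories. If the fibers of $\Fun([n],\E) \to \Fun([n],\mathcal D)$ are weakly contractible for all $n \geq 0$, then $\Lambda$ is the localization at the maps which it inverts.
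\end{theorem}

\subsection{Free Extensions of Monoids}
Consider a cocomplete monoidal category whose product preserves colimits in each variable, and let $T$ be its free monoid functor. Given a monoid $B$ and maps $i \colon K \to L$ and $K \to B$, the \emph{free extension} $B[i]$ is the pushout of monoids $B \amalg_{TK} TL$. The following filtration of Schwede and Shipley makes no use of a symmetry or a model structure.

\begin{prop} \cite[proof of 6.2]{ss} \label{filt}
The underlying object of $B[i]$ is the colimit of a sequence $B = P_0 \to P_1 \to \cdots$ in which $P_{r-1} \to P_r$ is a pushout of $(B \otimes i)^{\square r} \otimes B$. These pushout squares are natural in the monoid $B$ under $K$.
\end{prop}

\section{The Three Models}

\subsection{Enriched Categories}
Let $\Cat(\V)$ be the category of small $\V$-categories, and let $\Cat(\V_s)$ be the full subcategory of those with semicofibrant hom objects. A $\V$-category $A$ has a category of components $\pi_0 A$, with morphism sets $\Ho(\V)(I, A(x,y))$. A functor $f \colon A \to A'$ is a \emph{DK-equivalence} if each $A(x,y) \to A'(fx,fy)$ is a weak equivalence and $\pi_0 f$ is essentially surjective.

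A subscript $\OO$ indicates that the object set is $\OO$ and that maps are the identity on it. In this case we call the DK-equivalences \emph{weak equivalences} and denote their class by $W$. Thus $\Cat_\OO(\V)$ is the category of monoids in the category $\G = \V^{\OO \times \OO}$ of \emph{graphs}, with product
\[ (K \otimes L)(x,z) = \coprod_{y} K(x,y) \otimes L(y,z). \]
We write $I$ also for the unit of $\G$. In any power of $\V$, weak equivalences and (semi)cofibrations are defined entrywise. Proposition \ref{semi} then holds for $\G$.

\subsection{Segal Categories}
A \emph{path} of length $n$ in $\OO$ is a sequence $\xu = (x_0, \ldots, x_n)$. An order-preserving map $\alpha \colon [m] \to [n]$ is \emph{active} if it preserves both endpoints, and we write $\alpha^* \xu = (x_{\alpha(0)}, \ldots, x_{\alpha(m)})$. We denote end-to-end concatenation, of paths or of active maps, by $\vee$.

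\begin{definition} \cite{lein}, \cite{bac1}, \cite{bac2} \label{segal}
A \emph{Segal precategory} $X$ with object set $\OO$ consists of objects $X(\xu)$ of $\V$, equal to $I$ for paths of length zero, together with
\begin{enumerate}
\item \emph{operators} $\alpha^* \colon X(\xu) \to X(\alpha^* \xu)$, functorial in the active map $\alpha$, and
\item coassociative \emph{cuts} $\mu \colon X(\xu \vee \yu) \to X(\xu) \otimes X(\yu)$, which are the unit isomorphisms if $\xu$ or $\yu$ has length zero,
\end{enumerate}
such that $\mu (\alpha \vee \beta)^* = (\alpha^* \otimes \beta^*) \mu$. It is a \emph{Segal category} if every $X(\xu)$ is semicofibrant and every cut is a weak equivalence.
\end{definition}

Semicofibrancy ensures that the target of a cut is a derived tensor product. We write $\mu_i$ for the cut at the $i$th vertex. The operators are generated by the inner faces $d_i$ and the degeneracies $s_i$. A map $X \to Y$ consists of a function $f$ on objects and maps $X(\xu) \to Y(f \xu)$ which commute with the structure and are identities in length zero. We write $\Seg(\V)$ for the category of Segal categories. For simplicial sets, the cuts amount to the outer face maps, and we recover the Segal categories of \cite{be}.

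The zigzags $X(x,y) \otimes X(y,z) \leftarrow X(x,y,z) \to X(x,z)$ make a Segal category into a category enriched in $\Ho(\V)$. We can therefore define $\pi_0 X$ and DK-equivalences as before. The \emph{nerve} $N \colon \Cat(\V_s) \to \Seg(\V)$ is given by
\[ NA(\xu) = A(x_0,x_1) \otimes \cdots \otimes A(x_{n-1},x_n). \]

\subsection{Complete Enriched $\infty$-Categories}
Let $\A$ be the $\infty$-category of categorical algebras in $\V_\infty$, that is, of $\V_\infty$-enriched $\infty$-categories with a space of objects \cite[\S 4.3]{gh}. Such an object is \emph{complete} if its space of objects agrees with its classifying space of equivalences. The complete objects form a full subcategory $\Cat_\infty(\V_\infty)$. For simplicial sets, it is the $\infty$-category of complete Segal spaces \cite[\S\S 4.4, 5.4]{gh}. We again call the fully faithful and essentially surjective functors DK-equivalences. We use the following facts.

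\begin{itemize}
\item[(E1)] The functor $\ob$ from $\A$ to spaces is a cartesian fibration, whose cartesian maps are the fully faithful functors. Essential surjectivity is detected on $\pi_0$. If the target is complete, it is equivalent to surjectivity on components of the object spaces \cite[\S\S 4.3, 5.3]{gh}.
\item[(E2)] The inclusion of $\Cat_\infty(\V_\infty)$ in $\A$ has a left adjoint $\Lambda$, which inverts exactly the DK-equivalences \cite[\S 5.6]{gh}.
\item[(E3)] For a set $\OO$, the fiber $\A_\OO$ is cocomplete. The forgetful functor $U \colon \A_\OO \to \V_\infty^{\OO \times \OO}$ is conservative and preserves sifted colimits. It has a left adjoint $T_\infty$, given by the usual formula $\coprod_{n \geq 0} K^{\otimes n}$.
\end{itemize}
Fact (E3) holds because $\A_\OO$ consists of the algebras for a colored operad and the product of $\V_\infty$ preserves colimits; see \cite[\S\S 3.1.3, 3.2.2, 3.2.3]{ha} and \cite[\S 4.2, Appendix A]{gh}.

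The monoidal functor $\gamma$ induces a functor $\Phi \colon \Cat(\V_s) \to \A$. We can now state the main theorem.

\begin{theorem} \label{main}
Let $\V$ be any monoidal model category. The inclusion, the nerve, and $\Lambda \Phi$ induce equivalences of $\infty$-categories
\[ \xymatrix{ & \Cat(\V_s)[\DK^{-1}] \ar[dl]_\simeq \ar[d]^\simeq \ar[dr]^\simeq & \\
\Cat(\V)[\DK^{-1}] & \Seg(\V)[\DK^{-1}] & \Cat_\infty(\V_\infty).} \]
\end{theorem}

\section{A Method of Resolving Monoids by Weight}

In sections 4 through 6 we fix the set $\OO$. The \emph{cell maps} of $\Cat_\OO(\V)$ form the smallest class which is closed under countable composites and contains each free extension $A \to A[i]$ along a semicofibration $i$ of semicofibrant graphs. They are closed under pushouts. By Propositions \ref{semi} and \ref{filt}, a cell map with semicofibrant source is a semicofibration of graphs. Our goal in this section is to produce enough cell maps without the small object argument.

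We begin with diagrams from a small category $\E$ to a power of $\V$. Let $F_d K = \coprod_{\E(d,-)} K$ be the free diagram on $K$ at $d$. The \emph{cellular} maps of diagrams form the smallest class which is closed under pushouts and countable composites and contains the maps $\coprod_j F_{d_j}(i_j)$, where the $i_j$ are semicofibrations of semicofibrant objects. A diagram $B$ is cellular if $\emptyset \to B$ is.

\begin{lemma} \label{good}
If $B$ is cellular, then its values and its colimit are semicofibrant, and $\colim \gamma B \to \gamma \colim B$ is an equivalence.
\end{lemma}

\begin{proof}
Call a diagram good if it has these properties. Coproducts of diagrams $F_d K$ with $K$ semicofibrant are good, because $\gamma$ preserves coproducts. A cellular map is a semicofibration at each object and on colimits. Consider the cellular maps such that each of their pushouts with good source has good target. By Proposition \ref{semi}(3), this class contains the generating maps and is closed under countable composites. It is also closed under pushouts, so it contains $\emptyset \to B$.
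\end{proof}

Next we use a construction of Segal \cite{segal}. Let $\E^+$ be the category of pairs $(c,n)$, where $c$ is an object of $\E$ and $n \geq 1$ is an integer called the \emph{weight}. Besides the identities, it has one map $(c,n) \to (c',n')$ for each map $c \to c'$ whenever $n < n'$. If $\C$ is a small strict monoidal category with unit $e$, we define $\C^w$ in the same way, but with one further object $(e,0)$. It is strict monoidal under $(c,n)(c',n') = (cc', n+n')$.

\begin{lemma} \label{final}
The functors $\E^+ \to \E$ and $\C^+ \to \C^w$ are cofinal; that is, restriction along them preserves $\infty$-categorical colimits.
\end{lemma}

\begin{proof}
If $\mathcal D$ has an initial object $d_0$, then $\mathcal D^+$ is weakly contractible. Indeed, the functor $(d,n) \mapsto (d,n+1)$ receives natural transformations from the identity and from the constant functor at $(d_0,1)$. The comma category of the first functor under $c$ is $(c/\E)^+$. That of the second is $(e/\C)^+$ under $(e,0)$, and has an initial object otherwise. Now apply \cite[4.1.3.1]{htt}.
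\end{proof}

We give $\Fun(\C^w, \G)$ the Day convolution product $\circledast$, whose monoids are the lax monoidal functors. Since
\begin{equation} \label{day}
F_d K \circledast F_{d'} K' \cong F_{dd'}(K \otimes K'),
\end{equation}
the cellular maps are closed under pushout-products. The functor $\colim$ to $\G$ is a strong monoidal left adjoint, so it preserves monoids and free extensions. A monoid $B$ is \emph{connected} if its unit $I \to B(e,0)$ is an isomorphism.

\begin{lemma} \label{step}
Let $B$ be a connected cellular monoid and let $n \geq 1$. Suppose given a semicofibration $i_d \colon B(d) \to L_d$ for each $d$ of weight $n$, and let $B' = B[i]$ for $i = \coprod_d F_d(i_d)$. Then the map $B \to B'$ is cellular, is an isomorphism in weights less than $n$, and is $i_d$ at each $d$ of weight $n$. Its colimit is the free extension of $\colim B$ along $\coprod_d i_d$.
\end{lemma}

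\begin{proof}
The maps $(B \circledast i)^{\square r} \circledast B$ of Proposition \ref{filt} are cellular, so $B \to B'$ is. No map of $\C^w$ lowers the weight, so the source and target of the $r$th map are initial in weights less than $rn$. In weight $n$, therefore, only $r = 1$ contributes. If $d$ and $d'$ have weight $n$, a map $adb \to d'$ exists only when $a = b = (e,0)$, and then it is the identity. As $B$ is connected, the value of $B \circledast i \circledast B$ at $d$ is thus $i_d$, attached along the identity of $B(d)$. The last statement holds because $\colim$ preserves free extensions.
\end{proof}

Starting with a connected cellular monoid $B^0$, we can apply this lemma for $n = 1, 2, \ldots$ in turn to obtain $B^0 \to B^1 \to \cdots$. The colimit $B$ of this sequence is a connected cellular monoid, and $\colim B^0 \to \colim B$ is a cell map. The essential point is that later stages do not disturb earlier weights: $B(d)$ is exactly the object $L_d$ that we chose.

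If $B^0$ comes with a map to a monoid $Y$, there is a \emph{standard choice}. We factor $B^{n-1}(d) \to Y(d)$ functorially as a cofibration $i_d$ followed by an acyclic fibration, and the map to $Y$ then extends over $B^n$. The resulting map $B \to Y$ is a weak equivalence in positive weights.

\begin{prop} \label{resolve}
Let $Y \colon \C \to \G$ be a lax monoidal functor, regarded also as a functor on $\C^w$. There is a cellular monoid $B$ with a map of monoids $B \to Y$ which is a weak equivalence in positive weights, functorially in $Y$. The map $I \to \colim B$ is a cell map, and $\gamma \colim B \simeq \colim_\C \gamma Y$.
\end{prop}

\begin{proof}
Let $B^0$ be the unit $F_{(e,0)} I$ and make the standard choice. The last statement follows from Lemmas \ref{good} and \ref{final}.
\end{proof}

\begin{prop} \label{factor}
Let $A \to Y$ be a map in $\Cat_\OO(\V)$, where $I \to A$ is a cell map. Then it factors functorially as a cell map followed by a weak equivalence.
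\end{prop}

\begin{proof}
Let $\C$ be trivial, so that $\C^w$ is the poset of natural numbers. Let $B^0$ be the monoid $I \to A = A = \cdots$. It is connected, and it is cellular because $I \to A$ is a semicofibration. The standard choice over the constant monoid $Y$ gives a factorization $A \to \colim B \to Y$ whose first map is a cell map. Each $B(n) \to Y$ with $n \geq 1$ is a weak equivalence, and hence so is $B(n) \to B(n+1)$. By Lemma \ref{good}, $B(1) \to \colim B$ is a weak equivalence, and therefore so is $\colim B \to Y$.
\end{proof}

\section{An Equivalence Between $\V$-Categories and Enriched $\infty$-Categories}

In this section we prove the following theorem. When $\OO$ is a point, it says that the strict monoids in any monoidal model category present the associative algebras in $\V_\infty$.

\begin{theorem} \label{rect}
The inclusion and $\Phi$ induce equivalences
\[ \Cat_\OO(\V)[W^{-1}] \xleftarrow{\ \simeq\ } \Cat_\OO(\V_s)[W^{-1}] \xrightarrow{\ \simeq\ } \A_\OO. \]
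\end{theorem}

By (E3) and Proposition \ref{semi}, the natural map $T_\infty \gamma K \to \Phi T K$ is an equivalence for every semicofibrant graph $K$. For the same reasons, $\Phi$ preserves colimits of sequences of cell maps and inverts exactly the weak equivalences. We need two further properties of $\Phi$.

\begin{lemma} \label{pushout}
The functor $\Phi \colon \Cat_\OO(\V_s) \to \A_\OO$ preserves pushouts along cell maps.
\end{lemma}

\begin{proof}
By pasting pushouts and passing to sequential colimits, it suffices to consider a square
\begin{equation} \label{square}
\vcenter{\xymatrix{TK \ar[r] \ar[d]_{Ti} & A \ar[d] \\ TL \ar[r] & A[i],}}
\end{equation}
where $i$ is a semicofibration of semicofibrant graphs. Suppose first that $A = TM$ for a semicofibrant $M$, and that $K \to A$ factors through $M$. Then the square is obtained by applying $T$ to a pushout of graphs along $i$. This pushout is preserved by $\gamma$, and so by $\Phi T \simeq T_\infty \gamma$.

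In general, consider the augmented simplicial monoid $A_n = T^{n+1} A$, $n \geq -1$. Its underlying augmented simplicial graph is split. Composing $K \to A$ with the unit of $T$ repeatedly gives maps $K \to A_n$. These commute with the faces and degeneracies, by the naturality of the unit and the triangle identities. We obtain an augmented simplicial diagram of squares of the form \eqref{square}, and for $n \geq 0$ we are in the first case. It therefore suffices to show that $\Phi$ takes each of the four corners to a colimit diagram.

Call an augmented simplicial semicofibrant graph \emph{exact} if $\gamma$ takes it to a colimit diagram. By (E3), we must show that the corners are exact. Three of them are split, and so exact. For $A_\bullet[i]$ we use Proposition \ref{filt}. The source and target of $(A_\bullet \otimes i)^{\square r} \otimes A_\bullet$ are obtained by applying functors $\G \to \G$ degreewise to the underlying graph of $A_\bullet$. Hence they are split. By Proposition \ref{semi}(3) and induction, each stage $P_r$ is exact, and so is their colimit $A_\bullet[i]$.
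\end{proof}

\begin{lemma} \label{lift}
Let $I \to A$ be a cell map. Any map $f \colon \Phi A \to D$ in $\A_\OO$ factors as the image of a cell map $A \to A'$ followed by an equivalence.
\end{lemma}

\begin{proof}
First let $K$ be a semicofibrant graph. We claim that any map $\gamma K \to UD$ factors as the image of a semicofibration $K \to L$ followed by an equivalence. Represent it by a map $K' \to Y$, where $K' \to K$ is a cofibrant replacement and $Y$ is fibrant. Factor this map as a cofibration $K' \to L'$ followed by a weak equivalence, and let $L = K \amalg_{K'} L'$. Then $L' \to L$ is a weak equivalence by Proposition \ref{semi}(3), which proves the claim.

Now take $B^0$ as in the proof of Proposition \ref{factor}. We construct the monoids $B^n$ together with maps $f_n \colon \Phi A^n \to D$, where $A^n = \colim B^n$ and $f_0 = f$. Given $f_{n-1}$, let $K = B^{n-1}(n)$. Apply the claim to the composite $\gamma K \to U \Phi A^{n-1} \to UD$ to obtain $i \colon K \to L$, and use $i$ to define $B^n$. Then $A^n = A^{n-1}[i]$. By Lemma \ref{pushout}, $f_{n-1}$ extends to a map $f_n$ which restricts to an equivalence $\gamma L \to UD$.

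In the colimit we obtain a cell map $A \to A' = \colim B$ and an extension $f' \colon \Phi A' \to D$ of $f$. Each composite $\gamma B(n) \to \gamma A' \to UD$ with $n \geq 1$ is an equivalence. Since $\gamma A' \simeq \colim_n \gamma B(n)$ by Lemma \ref{good}, the map $Uf'$ is an equivalence, and hence so is $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
Let $\mathcal B$ be the full subcategory of $\Cat_\OO(\V_s)$ on those $A$ for which $I \to A$ is a cell map. Proposition \ref{factor}, applied to $I \to Y$, gives a functor from $\Cat_\OO(\V)$ to $\mathcal B$ with a natural weak equivalence to the identity. Thus the inclusions $\mathcal B \subseteq \Cat_\OO(\V_s) \subseteq \Cat_\OO(\V)$ induce equivalences of localizations.

With the cell maps as cofibrations, $\mathcal B$ is a category of cofibrant objects. Indeed, factorizations exist by Proposition \ref{factor}. Acyclic cofibrations are stable under pushout by Lemma \ref{pushout}, since $\Phi$ inverts exactly the weak equivalences. The object $\Phi I \simeq T_\infty \emptyset$ is initial. By Lemmas \ref{pushout} and \ref{lift}, Theorem \ref{approx} applies to $\Phi \colon \mathcal B \to \A_\OO$.
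\end{proof}

\section{An Equivalence Between $\V$-Categories and Segal Categories}

We now turn to the second comparison.

\begin{theorem} \label{rigid}
The nerve induces an equivalence
\[ \Cat_\OO(\V_s)[W^{-1}] \to \Seg_\OO(\V)[W^{-1}]. \]
\end{theorem}

Given a Segal category $X$, we construct a $\V$-category $A_X$, then a bimodule relating $A_X$ to $X$, and from it weak equivalences $X \to Z \leftarrow NA_X$. The use of a bimodule to produce a zigzag is familiar for strict enriched categories \cite[\S A.2]{ss2}. Our indexing category is the opposite of the category of necklaces of Dugger and Spivak \cite{dsp}, which Lowen and Mertens \cite{lome} have used in the enriched setting.

\subsection{The Rigidification}
Let $\N$ be the category of pairs $(p,S)$ with $p \geq 0$ and $\{0,p\} \subseteq S \subseteq [p]$. A map $(p,S) \to (p',S')$ is an active map $\alpha \colon [p'] \to [p]$ such that $S \subseteq \alpha(S')$. Concatenation makes $\N$ strict monoidal.

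For a path $\xu$ of length $p$, let $X(\xu;S)$ be the tensor product of the values of $X$ on the segments of $\xu$ between consecutive elements of $S$. A map $\alpha$ as above induces $X(\xu;S) \to X(\alpha^* \xu; S')$: we cut at the vertices $\alpha(s')$ for $s' \in S'$, and then apply the restrictions of $\alpha$ to the factors. This is functorial by the axioms of Definition \ref{segal}. Summing over the paths of length $p$ from $x$ to $y$ defines a strong monoidal functor
\[ \overline X \colon \N \to \G, \qquad \overline X(p,S)(x,y) = \coprod_{\xu} X(\xu;S). \]
Its value at $\ell = (1,\{0,1\})$ is the graph $X_1$ with entries $X(x,y)$. Let $B \to \overline X$ be the resolution of Proposition \ref{resolve}, and define $A_X = \colim B$.

\subsection{The Bimodule}

\begin{definition}
An \emph{$X$-module} $M$ consists of objects $M(\xu)$ for the paths of positive length, operators $\alpha^*$ for the active maps with $\alpha^{-1}(0) = \{0\}$, and cuts
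\[ \mu \colon M(\xu \vee \yu) \to M(\xu) \otimes X(\yu) \]
for $\xu$ of positive length. These are required to satisfy the functoriality, coassociativity, unit, and naturality identities of Definition \ref{segal}.
\end{definition}

For example, $X$ is an $X$-module. Colimits in the category $\Mod_X$ of $X$-modules are computed entrywise. Since the structure maps leave $x_0$ alone and produce new factors only on the right, $\G$ acts on $\Mod_X$ by
\[ (K \otimes M)(x_0, \ldots, x_n) = \coprod_y K(x_0,y) \otimes M(y, x_1, \ldots, x_n). \]
Similarly, $\V$ acts entrywise on the left.

Factor the fold map as a cofibration $I \amalg I \to J$ followed by a weak equivalence $J \to I$. A map $M \to M'$ of entrywise semicofibrant $X$-modules then factors in $\Mod_X$ through its \emph{mapping cylinder}:
\[ M \to (J \otimes M) \amalg_M M' \to M'. \]
By Proposition \ref{semi}, the first map is a semicofibration. The second is a retraction of a pushout of the acyclic semicofibration $M \to J \otimes M$, and so it is a weak equivalence.

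Let $\N'$ be the category of pairs $(p,S)$ with $0 \in S \subseteq [p]$. A map $(p,S) \to (p',S')$ is an order-preserving map $\alpha \colon [p'] \to [p]$ such that $\alpha(0) = 0$ and $S \subseteq \alpha(S')$. The category $\N$ acts on $\N'$ on the left by concatenation. Define $D \colon \N' \to \Mod_X$ by
\[ D(p,S)(x_0, \ldots, x_n) = \coprod_{y_1, \ldots, y_p} X\bigl((x_0, y_1, \ldots, y_p, x_1, \ldots, x_n); S \cup \{p+n\}\bigr). \]
A map of $\N'$ acts through the map of $\N$ which extends it by the identity on the last $n$ vertices. The module structure involves only the vertices $x_1, \ldots, x_n$ of the last tensor factor, and so commutes with this action. There are natural associative isomorphisms $\overline X(t) \otimes D(t') \cong D(tt')$, so $D$ is a left module over $\overline X$. For $o = (0,\{0\})$ we have $D(o) = X$.

\begin{lemma} \label{colims}
The canonical maps $\gamma \overline X(\ell) \to \colim_{\N} \gamma \overline X$ and $\gamma D(o) \to \colim_{\N'} \gamma D$ are entrywise equivalences.
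\end{lemma}

\begin{proof}
Let $\N_0 \subseteq \N$ be the full subcategory on the objects $(p,\{0,p\})$. The inclusion has a right adjoint $\pi$, given by $\pi(p,S) = (p,\{0,p\})$. The functor $\overline X$ takes the counit to a coproduct of iterated cuts, which is a weak equivalence. As right adjoints are cofinal,
\[ \colim_{\N} \gamma \overline X \simeq \colim_{\N} \gamma \overline X \pi \simeq \colim_{\N_0} \gamma \overline X. \]
The first statement follows, since $\ell$ is terminal in $\N_0$. The second is proved in the same way, using the objects $(p,\{0\})$ of $\N'$, among which $o$ is terminal.
\end{proof}

In particular, Proposition \ref{resolve} gives natural weak equivalences of graphs
\begin{equation} \label{edges}
X_1 \xleftarrow{\ \simeq\ } B(\ell,1) \xrightarrow{\ \simeq\ } A_X.
\end{equation}

Suppose that a monoid $A$ in $\G$ acts on an object $M$ of $\Mod_X$, and that $\iota \colon X \to M$ is a map of $X$-modules. We then write $\theta$ for the composite
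\[ A(x,y) \cong A(x,y) \otimes X(y) \xrightarrow{1 \otimes \iota s_0} A(x,y) \otimes M(y,y) \to M(x,y). \]

\begin{prop} \label{bimodule}
There are a left $A_X$-module $M$ in $\Mod_X$ and a map of $X$-modules $\iota \colon X \to M$, functorial in $X$, such that $\iota$ is an acyclic semicofibration and $\theta$ is a weak equivalence.
\end{prop}

\begin{proof}
The category $\N^w$ acts on $(\N')^+$ by concatenating and adding weights. Hence $\Fun(\N^w,\G)$ acts on $\Fun((\N')^+, \Mod_X)$ by Day convolution, and \eqref{day} holds for this action. We regard $D$ as a $B$-module through $B \to \overline X$ and resolve it by weight.

Let $E^0 = \emptyset$. Suppose given a map of $B$-modules $E^{n-1} \to D$, where the underlying diagram of $E^{n-1}$ is cellular. For $d$ of weight $n$, let $i_d \colon E^{n-1}(d) \to L_d$ be the map to the mapping cylinder of $E^{n-1}(d) \to D(d)$. Let $E^{n-1} \to E^n$ be the pushout of the map of free $B$-modules $B \circledast \coprod_d F_d(i_d)$. This map is cellular, and the map to $D$ extends over it. As in Lemma \ref{step}, it is an isomorphism in weights less than $n$ and is $i_d$ at each $d$ of weight $n$. Thus $E = \colim_n E^n$ is a cellular $B$-module, and $E \to D$ is a weak equivalence at every object. Moreover, $E(t,1) = D(t)$ for all $t$.

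Let $M = \colim E$, which is a module over $A_X = \colim B$, and let $\iota$ be the map $X = E(o,1) \to M$. Every step is functorial in $X$. By Lemmas \ref{good}, \ref{final}, and \ref{colims}, $\iota$ is a weak equivalence. It factors as
\[ X \to A_X \otimes X \to \coprod_t A_X \otimes D(t) = \colim E^1 \to M. \]
The first map is a semicofibration because $I \to A_X$ is one. The second is the inclusion of a summand in a coproduct of semicofibrant objects, and the third is the colimit of a cellular map. Hence $\iota$ is a semicofibration.

It remains to consider $\theta$. We use a subscript $1$ for the graph of values of a module on paths of length one. In $\Ho(\G)$, define $c_t$ to be the composite
\[ D(t)_1 \xleftarrow{\ \simeq\ } E(t,n)_1 \to M_1. \]
It is independent of $n$ and natural in $t$, and $c_o = \iota$ is an isomorphism. The restriction of $\theta$ to $B(\ell,1)$ factors through the action map $B(\ell,1) \otimes E(o,1)_1 \to E(\ell o, 2)_1$. Since $E \to D$ is a map of modules, this restriction is equal in $\Ho(\G)$ to
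\[ B(\ell,1) \xrightarrow{\ \simeq\ } X_1 \xrightarrow{1 \otimes s_0} X_1 \otimes X_1 = D(\ell o)_1 \xrightarrow{c_{\ell o}} M_1. \]
Let $t = (1,\{0\})$, so that $D(t)_1(x,z) = \coprod_y X(x,y,z)$. There are maps $t \to \ell o$ and $t \to o$ in $\N'$ which induce $\mu_1$ and $d_1$. Therefore
\[ c_{\ell o}(1 \otimes s_0) = c_{\ell o} \mu_1 s_1 = c_t s_1 = c_o d_1 s_1 = c_o. \]
By \eqref{edges}, $\theta$ is a weak equivalence.
\end{proof}

\subsection{The Comparison}
The last ingredient involves no homotopy theory, and we defer its proof to section 9.

\begin{lemma} \label{glue}
Let $X$ be a Segal precategory and $A$ a $\V$-category, both with object set $\OO$. Let $M$ be a left $A$-module in $\Mod_X$, and let $\iota \colon X \to M$ be a map of $X$-modules. Then there are maps of Segal precategories $X \to Z \leftarrow NA$, functorial in these data, with the following properties.
\begin{enumerate}
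\item On paths of length one, $Z$ agrees with $M$, and the maps are $\iota$ and $\theta$.
\item For $\xu$ of length $n$, the map $X(\xu) \to Z(\xu)$ is a composite of pushouts of the maps
\[ NA(x_0, \ldots, x_k) \otimes \bigl( X(x_k, \ldots, x_n) \xrightarrow{\iota} M(x_k, \ldots, x_n) \bigr), \qquad 0 \leq k < n. \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{rigid}]
By \eqref{edges}, the functor $X \mapsto A_X$ preserves weak equivalences. Apply Lemma \ref{glue} to the module of Proposition \ref{bimodule}. By property (2) and Proposition \ref{semi}, each $X(\xu) \to Z(\xu)$ is an acyclic semicofibration. It follows that $Z$ is a Segal category. By property (1), the maps $X \to Z \leftarrow NA_X$ are natural weak equivalences.

Now suppose that $X = NA$. Composition in $A$ gives a monoidal natural transformation from $\overline X$ to the constant functor at $A$. We obtain a natural map $A_{NA} \to A$ of $\V$-categories. Its restriction to $B(\ell,1)$ is the left-hand map of \eqref{edges}, so it is a weak equivalence. Thus $N$ and $X \mapsto A_X$ induce inverse equivalences of localizations.
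\end{proof}

\section{Allowing the Set of Objects to Vary}

We now assemble the fixed object set comparisons, following the strategy of \cite[\S 5]{haug}. Let $\A_{\mathrm{set}} \subseteq \A$ be the full subcategory of objects whose space of objects is discrete. The next lemma goes back to Gepner and Haugseng \cite[\S 5.3]{gh}. We include a proof to make clear that $\V_\infty$ need not be presentable.

\begin{lemma} \label{sets}
The functor $\Lambda$ induces an equivalence $\A_{\mathrm{set}}[\DK^{-1}] \to \Cat_\infty(\V_\infty)$.
\end{lemma}

\begin{proof}
We use Theorem \ref{key}. By (E2), the fiber over a diagram $D \colon [n] \to \Cat_\infty(\V_\infty)$ consists of the diagrams $C \colon [n] \to \A_{\mathrm{set}}$ equipped with an objectwise DK-equivalence $C \to D$. By (E1), it is equivalent to the $\infty$-category of diagrams of sets $S_0 \to \cdots \to S_n$ over $\ob D$ for which each $S_j \to \pi_0 \ob D_j$ is surjective. Such a diagram can be constructed by induction on $j$, and these diagrams are closed under binary coproducts. A nonempty $\infty$-category with binary coproducts is weakly contractible.
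\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of $\Cat(\V_s)$, $\Cat(\V)$, $\Seg(\V)$, and $\A_{\mathrm{set}}$ is a cartesian fibration over the category of sets. The pullback $f^*$ along a function $f$ is given by relabeling, as in $f^*X(\xu) = X(f\xu)$. It preserves the class $W$ of weak equivalences in the fibers, which for $\A_{\mathrm{set}}$ are just the equivalences. The inclusion, $N$, and $\Phi$ preserve cartesian maps. After inverting $W$, they become maps of cartesian fibrations by Theorem \ref{fiberwise}. They are equivalences on fibers by Theorems \ref{rect} and \ref{rigid}, and hence they are equivalences.

In each of the four cases, a DK-equivalence $X \to Y$ factors as a map $X \to f^*Y$ in $W$ followed by a cartesian map $f^*Y \to Y$, where the image of $f$ meets every isomorphism class of $\pi_0 Y$. Conversely, all such cartesian maps are DK-equivalences. Our three functors preserve $\pi_0$, and maps in $W$ induce isomorphisms on it. Hence these classes of cartesian maps correspond under the equivalences above. Inverting them and applying Lemma \ref{sets} completes the proof.
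\end{proof}

\begin{note}
We have used semicofibrations only through Proposition \ref{semi}. The theorem therefore holds for any class of maps with those three properties, and a larger class allows more Segal categories. For chain complexes over a commutative ring, we can take the degreewise split monomorphisms with K-flat cokernel, so that a Segal dg-category may have any K-flat values. Over a field there is no restriction on the values.
\end{note}

\section{An Example with No Model Category Structure}

For simplicial sets, the equivalences of \cite{be} are Quillen equivalences. We now show that this stronger statement fails in general.

\begin{theorem} \label{example}
There is a combinatorial symmetric monoidal model category $\V$ with cofibrant unit such that no model structure on $\Cat(\V)$ has the DK-equivalences as its weak equivalences.
\end{theorem}

\begin{proof}
Let $\V$ be the lattice
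\[ \xymatrix@R=1.3pc{ & u \ar[r] & b \ar[r] & d \ar[r] & \top \\
0 \ar[r] & 1 \ar[r] \ar[u] & v \ar[r] \ar[u] & a. \ar[u] & } \]
Define the product $xy$ to be $0$ if either factor is $0$, to be $\top$ if one factor is at least $u$ and the other is at least $a$, and to be the join $x \vee y$ otherwise. A join is at least $u$ only if one of its terms is, and likewise for $a$. It follows that the product is associative and preserves joins in each variable. Thus $\V$ is closed symmetric monoidal with unit $1$.

Let $P = \{u,v,b,a,d\}$, and define three classes of maps.
\begin{itemize}
\item The weak equivalences are the identities and the maps within $P$.
\item The cofibrations are all maps $x \to y$ except those with $x \leq b$ and $y \in \{a,d\}$.
\item The fibrations are all maps $x \to y$ except those with $x \in \{u,v,a\}$ and $y \geq b$.
\end{itemize}
Apart from identities, the acyclic fibrations are $b \to d$ and its pullback $v \to a$. The acyclic cofibrations are $u \to b$, $v \to b$, and the pushout $a \to d$ of the latter. The cofibrations are exactly the maps with the left lifting property with respect to $b \to d$. The fibrations are exactly those with the right lifting property with respect to $u \to b$ and $v \to b$. A map $x \to y$ which is not a cofibration has the required factorization through $y \wedge b$, and one which is not a fibration has it through $x \vee b$. The retract and two-out-of-three axioms are immediate. So $\V$ is a model category. It is combinatorial because it is finite, and $1$ is cofibrant.

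The pushout-product of cofibrations $x \to y$ and $x' \to y'$ is $xy' \vee x'y \to yy'$. If $yy' \in \{a,d\}$, we may assume that $y \in \{a,d\}$ and $y' \neq 0$. Then $x \geq a$, so the source is at least $a$. Hence the pushout-product is always a cofibration. For acyclicity, it suffices to consider the pushout-product $sy \vee bx \to by$ of $s \to b$, where $s \in \{u,v\}$, with a cofibration $x \to y$. If $y$ is $0$ or $\top$, it is an identity. If $1 \leq y \leq b$, its source and target lie between $s$ and $b$. If $y \in \{a,d\}$, then $x \geq a$, so it is the identity of $\top$. Thus $\V$ is a monoidal model category.

The elements $u$, $b$, $v$, and $a$ are monoids. As $\V$-categories with one object, they are connected by DK-equivalences $u \to b \leftarrow v \to a$. Suppose that the model structure exists. Taking a cofibrant replacement $C$ of $u$ and a fibrant replacement $D$ of $a$, we obtain DK-equivalences
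\[ u \leftarrow C \to D \leftarrow a. \]
Choose an object of $C$. Its endomorphism object lies in $P$ and is at most $u$, so it is $u$. Its image $x$ in $D$ therefore has $D(x,x) \geq u$. The image $y$ of the object of $a$ has $D(y,y) \geq a$ and $D(y,y) \in P$. Since $x$ and $y$ are isomorphic in $\pi_0 D$, the object $D(x,y)$ is weakly equivalent to $D(y,y)$, and so it lies in $P$. But composition gives
\[ D(x,y) \geq u \cdot D(x,y) \cdot a = \top, \]
which is a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{unit} and \ref{glue}}

\begin{proof}[Proof of Lemma \ref{unit}]
By reversing the product, it suffices to treat $a = q \otimes X$. Let $[K,-]$ be the right adjoint of $K \otimes -$. For fibrant $Y$, the map $q^* \colon Y \to [Q,Y]$ is a weak equivalence \cite[4.2.7]{hovey}. Choose acyclic cofibrations $j \colon Q \otimes X \to Y$ and $j' \colon X \to Y'$ with fibrant targets, and a map $g \colon Y \to Y'$ with $gj = j'a$. Consider the maps
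\[ Q \otimes X \xrightarrow{\ a\ } X \xrightarrow{\ b\ } [Q,Y] \xrightarrow{\ c\ } [Q,Y'], \]
where $b$ is adjoint to $j$ and $c = [Q,g]$. The composite $cb = q^* j'$ is a weak equivalence. By the two-out-of-six property, it suffices to show that $ba$ is one.

The maps $ba$ and $q^* j$ are adjoint to $j(Q \otimes q \otimes X)$ and $j(q \otimes Q \otimes X)$, respectively. The two maps $Q \otimes q$ and $q \otimes Q$ from $Q \otimes Q$ to $Q$ agree after composition with the acyclic fibration $q$. If $C$ is a cylinder object for $Q$, they are therefore joined by a homotopy $H \colon C \otimes Q \to Q$. The adjoint of $j(H \otimes X)$ is a map $Q \otimes X \to [C,Y]$ whose two projections to $[Q,Y]$ are $ba$ and $q^* j$. The two maps $[C,Y] \to [Q,Y]$ are weak equivalences with a common section, so they are equal in $\Ho(\V)$. Hence $ba = q^* j$ in $\Ho(\V)$, and $ba$ is a weak equivalence.
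\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
We first combine the data into a Segal precategory $C$ with object set $\OO \times \{0,1\}$. We call the second coordinate the \emph{level}. If the level decreases somewhere along a path, the value of $C$ is $\emptyset$. Any other path is given by a path $\xu$ in $\OO$, of length $n$ say, and the number $k$ of its vertices at level $0$. We write $C_k(\xu)$ for the value on this path, and we set $C_0(\xu) = X(\xu)$, $C_{n+1}(\xu) = NA(\xu)$, and
\[ C_k(\xu) = NA(x_0, \ldots, x_{k-1}) \otimes M(x_{k-1}, \ldots, x_n), \qquad 1 \leq k \leq n. \]
On paths within one level, the structure is that of $X$ or $NA$. For $1 \leq k \leq n$, an active map has a part at each level. The part at level $0$ acts as in the bar construction, by composing in $A$, inserting identities, and acting on $M$. The part at level $1$ acts by an operator of $M$. A cut at level $0$ is an associativity isomorphism, and a cut at level $1$ is a cut of $M$. The structure maps at the two levels commute because $A \otimes M \to M$ is a map of $X$-modules. So $C$ is a Segal precategory.

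We obtain $Z$ by identifying the two levels. For $0 \leq k \leq n$, let
\[ R_k(\xu) = NA(x_0, \ldots, x_k) \otimes X(x_k, \ldots, x_n). \]
Define $u_k \colon R_k \to C_k$ and $v_k \colon R_k \to C_{k+1}$ as follows. The maps $u_0$ and $v_n$ are identities, and otherwise
\begin{align*}
u_k(a_1 \otimes \cdots \otimes a_k \otimes \xi) &= a_1 \otimes \cdots \otimes a_{k-1} \otimes (a_k \cdot \iota s_0 \xi), \\
v_k(a_1 \otimes \cdots \otimes a_k \otimes \xi) &= a_1 \otimes \cdots \otimes a_k \otimes \iota \xi.
\end{align*}
Here the elements are only notation for tensor factors. Let $Z(\xu)$ be the colimit of
\[ C_0 \xleftarrow{u_0} R_0 \xrightarrow{v_0} C_1 \xleftarrow{u_1} R_1 \xrightarrow{v_1} \cdots \xleftarrow{u_n} R_n \xrightarrow{v_n} C_{n+1}. \]
For $n = 0$ we obtain $I$. For $n = 1$ we obtain $M(\xu)$, with $v_0 = \iota$ and $u_1 = \theta$, which is property (1). Forming the colimit from left to right gives property (2).

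It remains to show that the structure maps of $C$ descend to $Z$. That is, each of them must take $u_k$ and $v_k$ to maps which agree in $Z$, or in $Z \otimes Z$ in the case of a cut. It suffices to consider $d_i$ and $\mu_i$ for $0 < i < n$, and $s_i$ for $0 \leq i \leq n$. Let $w$ stand for either $u$ or $v$. If $i < k$, then
\[ d_i w_k = w_{k-1}(d_i \otimes 1), \quad s_i w_k = w_{k+1}(s_i \otimes 1), \quad \mu_i w_k = (1 \otimes w_{k-i})(\mu_i \otimes 1), \]
because the action of $A$ is associative. If $i > k$, then
\[ d_i w_k = w_k(1 \otimes d_{i-k}), \quad s_i w_k = w_k(1 \otimes s_{i-k}), \quad \mu_i w_k = (w_k \otimes 1)(1 \otimes \mu_{i-k}), \]
because $\iota$ and the action are maps of $X$-modules. In all of these formulas, the two choices of $w$ give the same map after passing to $Z$.

Finally, let $i = k$. Since $d_1 s_0 = 1$ and $\mu_1 s_0 = (s_0 \otimes 1)\mu_0$, we have
\[ d_k u_k = d_k v_k \qquad \text{and} \qquad \mu_k w_k = w_k \otimes w_0, \]
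so the face and the cut descend. For the degeneracy, we use the three identities
\[ s_k u_k = u_k(1 \otimes s_0), \quad v_k(1 \otimes s_0) = u_{k+1}(s_k \otimes 1), \quad v_{k+1}(s_k \otimes 1) = s_k v_k. \]
The first follows from $s_1 s_0 = s_0 s_0$, the second from the fact that identities act trivially on $M$, and the third from the definition of $v$. Since $u_j$ and $v_j$ agree in $Z$ for $j = k$ and $j = k+1$, so do $s_k u_k$ and $s_k v_k$.

The identities of Definition \ref{segal} hold in $Z$ because they hold in $C$ and the map $\coprod_k C_k(\xu) \to Z(\xu)$ is an epimorphism. The maps from $C_0$ and $C_{n+1}$ give the required maps $X \to Z \leftarrow NA$, and the construction is functorial.
\end{proof}

\end{document}
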